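\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbQ{\mathbb Q}
\newcommand\fg{\mathfrak g}
\newcommand\be{\mathbf e}
\newcommand\ot{\otimes}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Br{\operatorname{Br}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Spin{\operatorname{Spin}}
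\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title[Iterated loop algebras and flat manifolds]
{Iterated Loop Algebras, Flat Manifolds and Versal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic $0$, we show that the
centroids of $n$-step iterated loop algebras are classified by the
poly-$\bbZ$ Bieberbach groups of rank $n$, and we classify the iterated loop
algebras of matrix algebras up to stable isomorphism. We then show that the
iterated loop construction is universal at every prime $p$: a single iterated
loop algebra specializes to all forms of its base algebra over all extension
fields, up to extensions of degree prime to $p$. For the strongly inner forms
of a simple Lie algebra not of type $E_8$, no extension is needed. In type
$E_8$ the construction meets an obstruction: the versal torsor has no
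reduction to a solvable subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Kac obtained the affine Lie algebras by applying the loop construction to a
finite dimensional simple Lie algebra \cite[Ch.~8]{K}. In search of analogues
of higher nullity, Allison, Berman and Pianzola \cite{ABP1} studied the
algebras that result when the construction is applied $n$ times. They proved
that the number of steps and the type of the base algebra can be recovered
from the result. For $n=2$ they found that the centroid is one of two rings,
and that only one of the two is a Laurent polynomial ring.

Later work has concentrated on Laurent polynomial centroids, and there the
picture is clear. Multiloop algebras realize almost all centreless cores of
extended affine Lie algebras \cite{ABFP}, and they are classified for $n=2$
in \cite{ABP2}. The theory of torsors over Laurent polynomial rings
\cite{GP,CGP,St} shows that, generically, everything is governed by the finite
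\emph{abelian} subgroups of the automorphism group of the base algebra.
Here we return to the general construction and ask two questions. Which
centroids occur? How much of the theory of simple algebras over arbitrary
fields can be reached from a split algebra by taking loops?

The answer to the first question is geometric. In Sections \ref{sec:bieb} and
\ref{sec:cryst} we attach a ring $R_\pi$ to the fundamental group $\pi$ of a
compact flat manifold, and a ``crystallographic'' algebra to each action of
$\pi$ on the base algebra through a finite group. Theorem \ref{thm:centroid}
states that the centroids of $n$-step iterated loop algebras are exactly the
rings $R_\pi$ with $\pi$ poly-$\bbZ$ of rank $n$, and that the centroid
determines $\pi$. The two rings of \cite{ABP1} belong to the torus and the
Klein bottle. For $n=3$ there are nine rings.

In Section \ref{sec:matrix} we treat matrix algebras. Theorem \ref{thm:matrix}
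classifies all their iterated loop algebras up to stable isomorphism, in any
number of steps. The invariant is the pair formed by $\pi$ and a class in
$H^2(\pi,\bbQ/\bbZ)$.

The remaining sections deal with the second question. A \emph{fibre} of an
algebra is its specialization along a homomorphism from its centroid to a
field. Theorem \ref{thm:fibres} and Corollary \ref{cor:fibres} determine the
fibres of crystallographic iterated loop algebras: iteration replaces abelian
subgroups by \emph{solvable} ones. It follows that for each base algebra and
each prime $p$ there is one iterated loop algebra whose fibres include every
form of the base algebra, up to extensions of degree prime to $p$. Thus
iterated loop algebras, in contrast to multiloop algebras, carry the whole
$p$-local theory of forms over fields.

For simple Lie algebras there is a sharp dichotomy. If $\fg$ is not of type
$E_8$, the fibres of a single crystallographic iterated loop algebra are
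precisely the strongly inner forms of $\fg$ (Theorem \ref{thm:Lie}). In the
same way one obtains all Albert algebras, and all Lie algebras of types $D_4$
and $F_4$. For $E_8$ the statement is false, because the versal torsor does
not reduce to any solvable subgroup (Theorem \ref{thm:E8}). This last result
is in the spirit of Tits' theorem that generic groups of type $E_8$ have few
connected subgroups (see \cite{GG}).

Our main tools from the literature are the reduction of torsors to finite
subgroups \cite{CGR}, Moody's induction theorem \cite{Mo}, and Totaro's
computation of the torsion index of $E_8$ \cite{To}. The idea of letting an
arbitrary finite group act freely on a torus goes back to Auslander and
Kuranishi \cite{AK}. Related uses of tori in Galois theory occur in the work
of Bogomolov and of Carlsson.

We do not classify iterated loop Lie algebras up to isomorphism. Nor do we
settle Tits' question whether every form of $E_8$ is split by a solvable
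extension; Remark \ref{rem:Tits} explains how it is related to our results.

\section{Bieberbach groups and their rings}
\label{sec:bieb}

{\bf Terminology and notation:}
\textit{Throughout the paper $k$ is an algebraically closed field of
characteristic $0$.} Algebras are over $k$ and need not be associative. We
write $\mu_\infty$ for the group of roots of unity in $k$, and we fix an
isomorphism $\be:\bbQ/\bbZ\to\mu_\infty$.

If $\sigma$ is an automorphism of finite order of an algebra $\cB$, its
\emph{loop algebra} is
\[
L(\cB,\sigma)=\bigoplus_{q\in\bbQ}\cB_q\ot t^q,\qquad
\cB_q=\{x\in\cB : \sigma x=\be(q)x\}.
\]
This is the algebra of \cite[Remark 4.4]{ABP1}, with $z=t^{1/m}$ for any period
$m$ of $\sigma$. An \emph{$n$-step iterated loop algebra} based on $\cA$ is
an algebra obtained from $\cA$ by $n\ge0$ successive loop constructions.

\begin{definition}
Let $V$ be a $\bbQ$-vector space of dimension $n$. A \emph{lattice} is a
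finitely generated subgroup that spans $V$. A \emph{Bieberbach group} of rank
$n$ is a torsion free subgroup $\pi$ of $\Aff(V)$ whose translations form a
lattice $\Lambda_\pi$ of finite index in $\pi$. It is \emph{poly-$\bbZ$} if it
has a subnormal series with infinite cyclic quotients.
\end{definition}

Bieberbach groups are the fundamental groups of compact flat manifolds. Every
isomorphism between two of them is conjugation by an affine map, and there are
only finitely many isomorphism classes in each rank \cite[Ch.~I]{Ch}. A
Bieberbach group acts freely on $V$, since its point stabilizers are finite.

For $\lambda\in V^*$ let $\be^\lambda:V\to k$ be the function
$v\mapsto\be(\lambda(v))$. These functions are distinct characters of $V$, so
they form a basis of an algebra $\cE(V)$ of functions on $V$. This algebra is
stable under $\Aff(V)$, and we set
\[
R_\pi=\cE(V)^\pi,\qquad X_\pi=\Spec R_\pi .
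\]
For a lattice $\Lambda$, the algebra $\cE(V)^\Lambda$ is the coordinate ring of
the torus $T_\Lambda=\Lambda\ot k^\times$. We use $\be$ to identify the torsion
subgroup of $T_\Lambda$ with $V/\Lambda$.

\begin{lemma}
\label{lem:free}
Let $\Lambda$ be a lattice that is a normal subgroup of $\pi$. Then
$F=\pi/\Lambda$ acts freely on $T_\Lambda$. Hence $k[T_\Lambda]/R_\pi$ is a
Galois extension with group $F$.
\end{lemma}

\begin{proof}
An element $g\in F$ acts by $t\mapsto a\,h(t)$, where $h\in\GL(\Lambda)$ and $a$
is a torsion point. Its fixed points form the preimage of $a$ under the
endomorphism $t\mapsto t\,h(t)^{-1}$. A homomorphism of tori maps the torsion
points onto the torsion points of its image. So if $g$ has a fixed point, it
has one in $V/\Lambda$. Then some lift of $g$ to $\pi$ fixes a point of $V$,
and $g=1$.
\end{proof}

By a \emph{scaling} of $R_\pi$ we mean the restriction of an automorphism of
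$\cE(V)$ that commutes with $\pi$ and multiplies each $\be^\lambda$ by a scalar.

\begin{proposition}
\label{prop:rigid}
Let $\pi\subset\Aff(V)$ and $\pi'\subset\Aff(V')$ be Bieberbach groups.
\begin{itemize}
\item[(i)] Every isomorphism $R_{\pi'}\to R_\pi$ is the composite of a scaling
and an isomorphism induced by an affine map $V\to V'$ that conjugates $\pi$ to
$\pi'$. In particular, $R_\pi\simeq R_{\pi'}$ if and only if $\pi\simeq\pi'$.
\item[(ii)] Every automorphism of finite order of $R_\pi$ is conjugate to one
of the form $f\mapsto f\circ\tau^{-1}$, where $\tau\in\Aff(V)$ normalizes $\pi$
and some positive power of $\tau$ lies in $\pi$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Lambda=\Lambda_\pi$, $T=T_\Lambda$ and $H=\pi/\Lambda$, and define
$\Lambda'$, $T'$ and $H'$ similarly. The \'etale fundamental group of $X_\pi$
contains $\pi_1(T)=\Lambda\ot\hat\bbZ(1)$ as an open normal subgroup. The
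quotient $H$ acts on this subgroup through its faithful action on $\Lambda$.
Hence $\pi_1(T)$ is the set of elements whose centralizer is open. It follows
that any isomorphism $X_\pi\to X_{\pi'}$ lifts to an isomorphism of varieties
$\phi:T\to T'$, and then $\phi H\phi^{-1}=H'$.

The units of $k[T]$ are the nonzero scalar multiples of characters. So any
isomorphism of varieties $\phi:T\to T'$ has the form $\phi(t)=a\,h(t)$, where
$a\in T'$ and $h:\Lambda\to\Lambda'$ is an isomorphism. Since $\mu_\infty$ is
divisible, we can write $k^\times=\mu_\infty\times D$ with $D$ uniquely
divisible. Write $a=a_0a_1$ with $a_0\in\Lambda'\ot\mu_\infty$ and
$a_1\in\Lambda'\ot D$, and put
\[
\phi_0(t)=a_0\,h(t).
\]
The operation $\phi\mapsto\phi_0$ respects composition and fixes the elements
of $H$ and $H'$. Moreover $\phi_0$ is induced by an affine map $V\to V'$.

(i) For $g\in H$ we have
$\phi g\phi^{-1}=(\phi g\phi^{-1})_0=\phi_0g\phi_0^{-1}$. Since $\pi$ consists
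of all affine lifts of elements of $H$, an affine lift of $\phi_0$ conjugates
$\pi$ to $\pi'$. Also $\phi_0^{-1}\phi$ commutes with $H$, and it is the
translation by an element $u$ of $\Lambda\ot D=\Hom(V^*,D)$. Thus $u$ is fixed
by the linear parts of the elements of $\pi$, and $\phi_0^{-1}\phi$ induces the
scaling $\be^\lambda\mapsto u(\lambda)\be^\lambda$.

(ii) The lifts to $T$ of the powers of the given automorphism form a finite
group $\tilde H$ that contains $H$ as a normal subgroup. Write
$g(t)=a_0(g)a_1(g)h_g(t)$ for $g\in\tilde H$. Then $a_1$ is a cocycle with
values in the uniquely divisible group $\Lambda\ot D$, so
$a_1(g)=u\,h_g(u)^{-1}$ for some $u\in\Lambda\ot D$. If $t_u$ is the translation
by $u$, then $t_u^{-1}gt_u=g_0$ for all $g\in\tilde H$. In particular $t_u$
commutes with $H$ and so descends to $X_\pi$. After conjugating by it, our
automorphism is induced by an element $g_0$ of finite order that normalizes
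$H$. We take for $\tau^{-1}$ an affine lift of $g_0$.
\end{proof}

\section{Crystallographic algebras}
\label{sec:cryst}

\textit{For the rest of the paper $\cA$ is a finite dimensional central simple
algebra over $k$.} We regard the elements of $\cA\ot\cE(V)$ as functions from
$V$ to $\cA$.

\begin{definition}
Let $\pi\subset\Aff(V)$ be a Bieberbach group, and let $\rho:\pi\to\Aut(\cA)$
be a homomorphism with finite image. The \emph{crystallographic algebra} of
these data is
\[
\cC(\cA,\pi,\rho)=\{f\in\cA\ot\cE(V) : f(\gamma v)=\rho(\gamma)f(v)
\text{ for all }\gamma\in\pi,\ v\in V\}.
\]
\end{definition}

\begin{example}
If $\pi=\bbZ^n$, then $\rho$ is given by $n$ commuting automorphisms of finite
order, and $\cC(\cA,\pi,\rho)$ is their multiloop algebra
\cite[Example 5.4]{ABP1}. If $\cA=k$, then $\cC(\cA,\pi,\rho)=R_\pi$.
\end{example}

\begin{lemma}
\label{lem:descent}
Let $\cC=\cC(\cA,\pi,\rho)$, and let $\Lambda$ be a lattice that is normal in
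$\pi$ and contained in $\ker\rho$. Then $\cC$ is the twist of $\cA\ot R_\pi$ by
the $\pi/\Lambda$-torsor $T_\Lambda\to X_\pi$, and the centroid of $\cC$ is
$R_\pi$.
\end{lemma}

\begin{proof}
We have $\cC=(\cA\ot k[T_\Lambda])^{\pi/\Lambda}$, which gives the first
statement by Lemma \ref{lem:free}. By Galois descent
$\cC\ot_{R_\pi}k[T_\Lambda]\simeq\cA\ot k[T_\Lambda]$. Hence $\cC$ is perfect.
By \cite[Lemmas 2.3 and 2.8]{ABP1}, the map from $R_\pi$ to the centroid of
$\cC$ becomes an isomorphism after this faithfully flat base change. So it is
an isomorphism.
\end{proof}

We next show that the loop construction corresponds to the formation of a
mapping torus. Suppose that $\tau\in\Aff(V)$ normalizes $\pi$ and that
$\tau^m\in\pi$ for some $m\ge1$. Let $\pi$ act on $V\oplus\bbQ$ through the
first summand, and let $\pi_\tau\subset\Aff(V\oplus\bbQ)$ be generated by $\pi$
and the map
\[
\tilde\tau(v,s)=(\tau v,s+1).
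\]
Then $\pi_\tau\simeq\pi\rtimes\bbZ$ is torsion free. It contains the lattice
$\Lambda_\pi\oplus m\bbZ$ with finite index, so it is a Bieberbach group.

\begin{lemma}
\label{lem:step}
Let $\rho:\pi_\tau\to\Aut(\cA)$ have finite image, and let
$\cC=\cC(\cA,\pi,\rho|_\pi)$. Then $\sigma f=\rho(\tilde\tau)\circ f\circ\tau^{-1}$
defines an automorphism $\sigma$ of $\cC$ of finite order, and
\[
\cC(\cA,\pi_\tau,\rho)\simeq L(\cC,\sigma).
\]
\end{lemma}

\begin{proof}
Since $\tilde\tau$ normalizes $\pi$, the map $\sigma$ is an automorphism of
$\cC$. If $\gamma=\tau^m\in\pi$, then
$\sigma^mf=\rho(\tilde\tau^m\gamma^{-1})\circ f$, so $\sigma$ has finite order.

An element of $\cA\ot\cE(V\oplus\bbQ)$ is uniquely a finite sum
$\sum_q f_q(v)\be(qs)$ with $f_q\in\cA\ot\cE(V)$. It is equivariant under
$\pi$ if and only if each $f_q$ lies in $\cC$. It is equivariant under
$\tilde\tau$ if and only if $\be(q)f_q(\tau v)=\rho(\tilde\tau)f_q(v)$ for all
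$q$ and $v$, that is, $\sigma f_q=\be(q)f_q$. The isomorphism sends $\be(qs)$
to $t^q$.
\end{proof}

\begin{theorem}
\label{thm:realize}
If $\pi$ is a poly-$\bbZ$ Bieberbach group of rank $n$, then every algebra
$\cC(\cA,\pi,\rho)$ is isomorphic to an $n$-step iterated loop algebra based on
$\cA$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Choose a surjection
$\chi:\pi\to\bbZ$ whose kernel $\kappa$ is poly-$\bbZ$. The restriction of
$\chi$ to $\Lambda_\pi$ extends to a nonzero linear form $\lambda$ on $V$, which
is invariant under the linear parts of the elements of $\pi$. So
$\lambda(\gamma v)-\lambda(v)$ does not depend on $v$ and defines a homomorphism
$\pi\to\bbQ$. This homomorphism agrees with $\chi$ on $\Lambda_\pi$, and hence
on $\pi$.

By averaging we find a vector $e$ with $\lambda(e)=1$ that is fixed by the
linear parts. Let $V_0=\ker\lambda$. In the coordinates given by
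$V=V_0\oplus\bbQ e$, each $\gamma\in\pi$ acts by
$(v,s)\mapsto(\gamma_0v,s+\chi(\gamma))$ for some $\gamma_0\in\Aff(V_0)$. In
this way $\kappa$ is a Bieberbach group in $\Aff(V_0)$, with lattice
$\Lambda_\pi\cap V_0$.

Choose $\gamma$ with $\chi(\gamma)=1$ and $m\ge1$ with $me\in\Lambda_\pi$, and
put $\tau=\gamma_0$. The composite of $\gamma^m$ and the translation by $-me$
lies in $\kappa$, so $\tau^m\in\kappa$. Thus $\pi=\kappa_\tau$, and Lemma
\ref{lem:step} completes the induction.
\end{proof}

We call the algebras of Theorem \ref{thm:realize} \emph{crystallographic
iterated loop algebras}.

\section{The centroid of an iterated loop algebra}
\label{sec:centroid}

In this section and the next, the automorphisms used in the successive loop
constructions are arbitrary automorphisms of finite order.

\begin{theorem}
\label{thm:centroid}
Let $\cL$ be an $n$-step iterated loop algebra based on $\cA$. Then the centroid
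of $\cL$ is isomorphic to $R_\pi$ for a poly-$\bbZ$ Bieberbach group $\pi$ of
rank $n$, and $\pi$ is unique up to isomorphism. For every $\cA$, every such
group occurs.
\end{theorem}

\begin{proof}
By \cite[Theorem 6.2]{ABP1}, the centroid is an $n$-step iterated loop algebra
based on $k$. If $n\ge1$, it is by induction isomorphic to $L(R_\kappa,\sigma)$,
where $\kappa$ is poly-$\bbZ$ of rank $n-1$. Conjugate automorphisms have
isomorphic loop algebras. So by Proposition \ref{prop:rigid}(ii) we may assume
that $\sigma f=f\circ\tau^{-1}$. Lemma \ref{lem:step}, applied with base algebra
$k$, gives $L(R_\kappa,\sigma)\simeq R_{\kappa_\tau}$, and $\kappa_\tau$ is
poly-$\bbZ$.

Uniqueness follows from Proposition \ref{prop:rigid}(i). Finally
$\cA\ot R_\pi$ is an iterated loop algebra by Theorem \ref{thm:realize}, and its
centroid is $R_\pi$.
\end{proof}

We call $\pi$ the \emph{fundamental group} of $\cL$. It is an isomorphism
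invariant that refines the number of steps. From Lemma \ref{lem:descent} and
Theorems \ref{thm:realize} and \ref{thm:centroid} we obtain:

\begin{corollary}
For each $n$, only finitely many rings occur as centroids of $n$-step iterated
loop algebras based on $\cA$. An algebra $\cC(\cA,\pi,\rho)$ is isomorphic to an
iterated loop algebra based on $\cA$ if and only if $\pi$ is poly-$\bbZ$.
\end{corollary}

\begin{example}
\label{ex:Klein}
The Bieberbach groups of rank $2$ are $\bbZ^2$ and the group of the Klein
bottle, which is generated by $(x,y)\mapsto(x+1,y)$ and $(x,y)\mapsto(-x,y+1)$.
For the latter, $R_\pi$ is generated by
\[
u_1=\be(x)+\be(-x),\qquad u_2^{\pm1}=\be(\pm y),\qquad
w=\big(\be(x)-\be(-x)\big)\be(y/2),
\]
and $w^2=(u_1^2-4)u_2$. These two groups give the first and second kinds of
\cite[\S9]{ABP1}. There are ten Bieberbach groups of rank $3$. All but the
Hantzsche--Wendt group map onto $\bbZ$, and so are poly-$\bbZ$. Hence $3$-step
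iterated loop algebras come in exactly nine kinds.
\end{example}

\section{Iterated loop algebras of matrix algebras}
\label{sec:matrix}

Let $\pi\subset\Aff(V)$ be a Bieberbach group. The lattices $\Lambda$ that are
normal in $\pi$ are cofinal among its subgroups of finite index, and we put
\[
\mathsf M(\pi)=\varinjlim_\Lambda H^2(\pi/\Lambda,\mu_\infty)
=\varinjlim_\Lambda H^2(\pi/\Lambda,k^\times).
\]
Since $\pi$ is a good group in the sense of \cite[I.2.6]{Se}, this is
$H^2(\pi,\bbQ/\bbZ)$, the dual of the Schur multiplier $H_2(\pi,\bbZ)$. By a
\emph{projective representation} of $\pi$ of degree $\ell$ we mean a
homomorphism $\pi\to\PGL_\ell(k)$ with finite image. It has a class in
$\mathsf M(\pi)$.

\begin{lemma}
\label{lem:Brauer}
The crossed product construction is an isomorphism
$\mathsf M(\pi)\to\Br(R_\pi)$. Scalings act trivially on $\Br(R_\pi)$.
\end{lemma}

\begin{proof}
The Brauer group of a torus is generated by symbols of characters \cite{Ma}.
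Hence every class in $\Br(R_\pi)$ is split by some $k[T_\Lambda]$. These rings
have trivial Picard group, so by \cite{CHR}
\[
\Br(R_\pi)=\varinjlim_\Lambda H^2(\pi/\Lambda,k[T_\Lambda]^\times)
=H^2(\hat\pi,\cE(V)^\times),
\]
where $\hat\pi$ is the profinite completion. The units of $\cE(V)$ are the
elements $a\be^\lambda$ with $a\in k^\times$, so $\cE(V)^\times/\mu_\infty$ is
uniquely divisible. Therefore
$H^2(\hat\pi,\cE(V)^\times)=H^2(\hat\pi,\mu_\infty)=\mathsf M(\pi)$. A scaling
extends to an automorphism of $\cE(V)$ that commutes with $\pi$ and fixes
$\mu_\infty$, so it acts trivially on this group.
\end{proof}

An iterated loop algebra $\cL$ based on $M_\ell(k)$ is an Azumaya algebra over
its centroid \cite[Corollary 7.4]{ABP1}. After choosing an isomorphism of the
centroid with $R_\pi$, we obtain a pair $(\pi,\alpha)$ with
$\alpha\in\mathsf M(\pi)$. We say that two unital associative algebras $\cB$ and
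$\cB'$ are \emph{stably isomorphic} if $M_r(\cB)\simeq M_s(\cB')$ for some
$r,s\ge1$.

\begin{theorem}
\label{thm:matrix}\
\begin{itemize}
\item[(i)] A unital associative algebra is stably isomorphic to an $n$-step
iterated loop algebra based on a matrix algebra if and only if it is an Azumaya
algebra over $R_\pi$ for some poly-$\bbZ$ Bieberbach group $\pi$ of rank $n$.
\item[(ii)] The assignment $\cL\mapsto(\pi,\alpha)$ is a bijection from the
stable isomorphism classes of these algebras onto the isomorphism classes of
pairs $(\pi,\alpha)$, where $\pi$ is as in {\rm(i)} and
$\alpha\in\mathsf M(\pi)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $R=R_\pi$. We first show that Brauer equivalent Azumaya $R$-algebras $\cB$
and $\cB'$ are stably isomorphic. We have
$\cB\ot_R\operatorname{End}_R(P)\simeq\cB'\ot_R\operatorname{End}_R(P')$ for
projective modules $P$ and $P'$ of positive ranks $a$ and $b$. Let
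$S=k[T_{\Lambda_\pi}]$. As $S$ is a faithfully projective $R$-module, there is
an $R$-module $N$ with $S\ot_RN\simeq R^c$ for some $c\ge1$ \cite[IX.4.6]{B}. The
$S$-module $P\ot_RS$ is free \cite{Sw}. Therefore
\[
P^c\simeq P\ot_RS\ot_RN\simeq R^{ac},
\]
and similarly for $P'$. Hence $M_{ac}(\cB)\simeq M_{bc}(\cB')$.

Next, every element of $\mathsf M(\pi)$ is the class of a projective
representation $\rho$, for instance a twisted regular representation of some
$\pi/\Lambda$. By Lemma \ref{lem:descent}, the Brauer class of
$\cC(M_\ell(k),\pi,\rho)$ is the class of $\rho$, up to a sign that depends only
on conventions. So by Lemma \ref{lem:Brauer} and Theorem \ref{thm:realize},
every class in $\Br(R_\pi)$ contains an $n$-step iterated loop algebra. Together
with Theorem \ref{thm:centroid} and the Morita invariance of the Azumaya
property, this proves (i).

A stable isomorphism induces an isomorphism of centres that matches the Brauer
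classes. By Proposition \ref{prop:rigid}(i) and Lemma \ref{lem:Brauer}, it gives
an isomorphism of pairs. So the map in (ii) is well defined, and we have just
seen that it is surjective. An isomorphism of pairs is induced by an affine map,
and hence by an isomorphism of centres that matches the Brauer classes.
Injectivity now follows from the first paragraph.
\end{proof}

The central closure of $\cL$ is a central simple associative algebra over the
quotient field of $R_\pi$. Its Schur index can also be read from the pair
$(\pi,\alpha)$.

\begin{proposition}
The Schur index of the central closure of $\cL$ is the greatest common divisor
of the degrees of the projective representations of $\pi$ with class~$\alpha$.
\end{proposition}

\begin{proof}
Let $d$ be the index. A projective representation of degree $\ell$ and class
$\alpha$ gives an Azumaya algebra of degree $\ell$ and class $\pm\alpha$. So $d$
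divides $\ell$.

For the converse, represent $\alpha$ by a cocycle $c$ of $F=\pi/\Lambda$ with
values in $\mu_\infty$. Let $T=T_\Lambda$, and let
$\cB=\bigoplus_{g\in F}k[T]u_g$ be the crossed product. The simple module of the
central closure of $\cB$ has dimension $d$ over $k(T)$. So there is a finitely
generated $\cB$-module of rank $d$ over $k[T]$.

The basis $\{\be^\lambda u_g\}$ exhibits $\cB$ as a twisted group algebra of
$\Gamma=\Lambda^*\rtimes F$, where $\Lambda^*$ is the dual lattice. Moody's
theorem \cite{Mo} states that the Grothendieck group of finitely generated
$\cB$-modules is generated by the modules $\cB\ot_{\cB_Q}Y$. Here $Q$ is a finite
subgroup of $\Gamma$, $\cB_Q$ is the corresponding subalgebra, and $Y$ is a
finite dimensional $\cB_Q$-module. The group $Q$ maps isomorphically onto a
subgroup $\bar Q$ of $F$, and the induced module has rank $[F:\bar Q]\dim Y$. It
suffices to show that this number is the degree of a projective representation
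with class $\alpha$.

Since $H^1(\bar Q,V^*)=0$, we have $Q=\{(\mu-g\mu,g) : g\in\bar Q\}$ for some
$\mu\in V^*$. For $\gamma\in\pi$ with image $g\in\bar Q$, the element
$w_\gamma=\be^\mu\,\gamma(\be^{-\mu})\,u_g$ lies in $\cB_Q$. If $\delta$ has image
$h\in\bar Q$, then $w_\gamma w_\delta=c(g,h)w_{\gamma\delta}$. Also $w_\gamma$
depends only on the class of $\gamma$ modulo a suitable lattice. Thus $Y$ is a
projective representation, with cocycle $c$, of the preimage of $\bar Q$ in
$\pi$. Inducing it to $\pi$ gives what we need.
\end{proof}

\begin{example}
We have $\mathsf M(\bbZ^2)=\bbQ/\bbZ$, and $\GL_2(\bbZ)$ acts on this group by
the determinant. The corresponding algebras are the quantum tori of
\cite[Example 9.8]{ABP1}. For the group of the Klein bottle $\mathsf M(\pi)=0$.
Hence every $2$-step iterated loop algebra of a matrix algebra is stably
isomorphic to one of these quantum tori or to the second ring of Example
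\ref{ex:Klein}.
\end{example}

\section{Fibres of iterated loop algebras}
\label{sec:fibres}

\textit{From now on $K$ denotes an arbitrary field extension of $k$.} The
$K$-forms of $\cA$ correspond to torsors over $K$ under the linear algebraic
group $\Aut(\cA)$. We say that a form, or a torsor, \emph{reduces} to a closed
subgroup if it is induced from a torsor under that subgroup.

\begin{definition}
Let $\cL$ be an iterated loop algebra based on $\cA$, with centroid $R$. A
\emph{fibre} of $\cL$ over $K$ is a $K$-algebra $\cL_x=\cL\ot_RK$, where
$x:R\to K$ is a homomorphism of $k$-algebras.
\end{definition}

Every fibre is a $K$-form of $\cA$ by \cite[Theorem 7.1]{ABP1}. The central
closure of $\cL$ is the fibre at the generic point.

We will use the following standard consequence of Hilbert's Theorem 90.
\begin{itemize}
\item[(H)] If $E$ is a torsor over $K$ under a linear algebraic group $H$, and
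$Y$ is a nonempty $H$-stable open subset of a representation of $H$, then there
is an $H$-equivariant $k$-morphism $E\to Y$.
\end{itemize}
Indeed, these morphisms are the $K$-points of the twist of $Y$ by $E$. That twist
is a nonempty open subset of a vector space over the infinite field $K$.

The key point is that a solvable group acts freely on a torus that is open in a
representation, with a poly-$\bbZ$ fundamental group for the quotient.

\begin{lemma}
\label{lem:versal}
Let $S$ be a finite solvable group. There is a poly-$\bbZ$ Bieberbach group
$\pi$ of rank $n<|S|$, and a lattice $\Lambda$ that is normal in $\pi$, such that
$\pi/\Lambda\simeq S$ and $T_\Lambda$ is $S$-equivariantly isomorphic to an open
subset of a representation of $S$.
\end{lemma}

\begin{proof}
Choose a subnormal series $S=S_0\supset S_1\supset\dots\supset S_r=1$ with
nontrivial cyclic quotients, and characters $\chi_i:S_{i-1}\to k^\times$ with
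kernel $S_i$. Let
\[
U=\bigoplus_{i=1}^r\operatorname{Ind}_{S_{i-1}}^S\chi_i,\qquad
n=\dim U=\sum_{i=1}^r[S:S_{i-1}]<|S|.
\]
Coset representatives give a basis of $U$ that $S$ permutes up to roots of
unity. Let $T\subset U$ be the complement of the coordinate hyperplanes. We
identify $T$ with $T_\Lambda$, where $\Lambda=\bbZ^n\subset V=\bbQ^n$. Number the
coordinates so that, for $i\le r$, the $i$-th one belongs to the trivial coset in
the $i$-th summand. An element $s\in S_{i-1}$ multiplies this coordinate by
$\chi_i(s)$. In particular $S$ acts faithfully on $T$.

Let $\pi\subset\Aff(V)$ be the group of all affine lifts of elements of $S$, so
that $\pi/\Lambda=S$. Let $\pi_i$ be the preimage of $S_i$. An element
$\gamma\in\pi_{i-1}$ with image $s$ adds a constant $c_i(\gamma)$ to the $i$-th
coordinate of $V$, where $\be(c_i(\gamma))=\chi_i(s)$. So
\[
c_i:\pi_{i-1}\to\tfrac1{|S|}\bbZ
\]
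is a homomorphism whose kernel is contained in $\pi_i$.

Now let $\pi'\ne1$ be a subgroup of $\pi$. If $\pi'\subset\Lambda$, then $\pi'$ is
free abelian. Otherwise there is an $i$ with $\pi'\subset\pi_{i-1}$ and
$\pi'\not\subset\pi_i$, and then $c_i(\pi')\ne0$. In both cases $\pi'$ maps onto
$\bbZ$. It follows that $\pi$ is torsion free and, by induction on the Hirsch
length, that it is poly-$\bbZ$.
\end{proof}

\begin{theorem}
\label{thm:fibres}
Let $S$ be a finite solvable subgroup of $\Aut(\cA)$. There is a
crystallographic iterated loop algebra $\cL_S$ based on $\cA$, with fewer than
$|S|$ steps, whose fibres over every field $K$ are exactly the $K$-forms of $\cA$
that reduce to $S$. Each such form occurs at a $K$-point of any given nonempty
open subset of the spectrum of the centroid.
\end{theorem}

\begin{proof}
Take $\pi$ and $\Lambda$ as in Lemma \ref{lem:versal}, let $\rho:\pi\to S$ be the
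projection, and put $\cL_S=\cC(\cA,\pi,\rho)$. This is an iterated loop algebra
by Theorem \ref{thm:realize}. By Lemma \ref{lem:descent}, its fibre at
$x\in X_\pi(K)$ is the twist of $\cA\ot K$ by the fibre at $x$ of the $S$-torsor
$T_\Lambda\to X_\pi$. So every fibre reduces to $S$.

Conversely, let $E$ be an $S$-torsor over $K$, and let $Y\subset T_\Lambda$ be the
preimage of the given open set. By (H) there is an equivariant morphism $E\to Y$.
Passing to quotients gives a point $x\in X_\pi(K)$ in the open set. It also gives
a morphism of torsors from $E$ to the fibre of $T_\Lambda$ at $x$, and such a
morphism is an isomorphism.
\end{proof}

Call a closed subgroup $N$ of a linear algebraic group $H$ \emph{exhaustive} if
every $H$-torsor over every $K$ reduces to $N$. This relation is transitive. We
need two known facts.
\begin{itemize}
\item[(E1)] Every linear algebraic group over $k$ has a finite exhaustive
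subgroup \cite[Theorem 1.1]{CGR}.
\item[(E2)] If the identity component of $H$ is reductive, the normalizer of a
maximal torus is exhaustive \cite[III.4.3]{Se}.
\end{itemize}

\begin{corollary}
\label{cor:fibres}
A $K$-form of $\cA$ is a fibre of a crystallographic iterated loop algebra based
on $\cA$ if and only if it reduces to a closed solvable subgroup of $\Aut(\cA)$.
\end{corollary}

\begin{proof}
The fibres of $\cC(\cA,\pi,\rho)$ reduce to $\rho(\pi)$, which is solvable when
$\pi$ is poly-$\bbZ$. Conversely, by (E1) a form that reduces to a closed solvable
subgroup reduces to a finite solvable subgroup, and Theorem \ref{thm:fibres}
applies.
\end{proof}

\begin{corollary}
\label{cor:pversal}
For each prime $p$ there is a crystallographic iterated loop algebra $\cL^{(p)}$
based on $\cA$ with the following property. Every form of $\cA$ over every field
$K$ becomes a fibre of $\cL^{(p)}$ over some finite extension of $K$ of degree
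prime to $p$.
\end{corollary}

\begin{proof}
Let $S$ be a finite exhaustive subgroup of $\Aut(\cA)$, let $P$ be a Sylow
$p$-subgroup of $S$, and put $\cL^{(p)}=\cL_P$. If $E$ is an $S$-torsor over $K$,
then $E/P$ is finite \'etale of degree $[S:P]$. So it has a point of degree prime
to $p$, and $E$ reduces to $P$ over the residue field of that point.
\end{proof}

\begin{remark}
In Lemma \ref{lem:versal} the quotient field of $R_\pi$ is $k(U)^S$. For suitable
$p$-groups $S$ this field is not stably rational \cite{Sa}. Thus even the iterated
loop algebras based on $k$ need not be birational to Laurent polynomial rings.
\end{remark}

\section{Simple Lie algebras}
\label{sec:Lie}

\textit{In this section $\fg$ is a finite dimensional simple Lie algebra over
$k$}, and $\tilde G$ is the simply connected group with Lie algebra $\fg$. A
$K$-form of $\fg$ is \emph{strongly inner} if it is the twist of $\fg\ot K$ by a
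$\tilde G$-torsor. In types $G_2$, $F_4$ and $E_8$ every form is strongly inner.

\begin{theorem}
\label{thm:Lie}
Suppose that $\fg$ is not of type $E_8$. Then there is a crystallographic
iterated loop algebra based on $\fg$ whose fibres over every field $K$ are
exactly the strongly inner $K$-forms of $\fg$.
\end{theorem}

\begin{proof}
It is enough to find a solvable exhaustive subgroup of $\tilde G$. By (E1) we may
then take it to be finite, and we apply Theorem \ref{thm:fibres} to its image in
$\Aut(\fg)$.

In types $A$ and $C$ all $\tilde G$-torsors are trivial. In types $B$ and $D$ we
have $\tilde G=\Spin_m$. Since quadratic forms can be diagonalized, the diagonal
matrices form an exhaustive subgroup of $\SO_m$. Its preimage, a finite
$2$-group, is then exhaustive in $\Spin_m$. In types $G_2$ and $F_4$ the Weyl
group is solvable, and we use (E2).

In types $E_6$ and $E_7$, let $U$ be the sum of two copies of the representation
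of dimension $27$ or $56$ respectively. There is a dense $\tilde G$-stable open
subset $Y$ of $U$ on which the Lie algebras of the stabilizers are conjugate to
the subalgebra $\mathfrak d$ defined by a root subsystem of type $D_4$ \cite{E}.
(This is the subalgebra in the familiar chain
$D_4\subset F_4\subset E_6\subset E_7$.) Let $H$ be the normalizer of
$\mathfrak d$ in $\tilde G$. Sending a point to the Lie algebra of its stabilizer
gives an equivariant morphism $Y\to\tilde G/H$. By (H), every torsor maps
equivariantly to $\tilde G/H$, and so $H$ is exhaustive.

The group $H$ has reductive identity component and contains a maximal torus $T$
of $\tilde G$. The quotient $N_H(T)/T$ is the stabilizer of the subsystem in the
Weyl group. It acts faithfully on the sum of the span of the subsystem and its
orthogonal complement, which has dimension at most $3$. The automorphism group of
the root system $D_4$ and all finite subgroups of $\GL_3(\bbQ)$ are solvable.
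Hence $N_H(T)$ is solvable, and it is exhaustive by (E2).
\end{proof}

The normalizer of a maximal torus of $\Aut(\cA)$ is solvable for each of the base
algebras in the next statement. So (E1), (E2) and Theorem \ref{thm:fibres} give:

\begin{corollary}
Let $\cA$ be the Albert algebra, or a simple Lie algebra of type $G_2$, $D_4$ or
$F_4$. Then one iterated loop algebra based on $\cA$ has all forms of $\cA$, over
all fields $K$, as its fibres. In type $D_4$ this includes the trialitarian forms.
\end{corollary}

\begin{remark}
Multiloop algebras do not suffice for $F_4$, since their fibres reduce to finite
abelian subgroups. If such a subgroup has odd order, the form is split by an
extension of odd degree. Otherwise the subgroup lies in the centralizer of an
involution, which has type $B_4$ or $C_3+A_1$, and the form is split by an
extension of degree prime to $3$. But there are forms of $F_4$ all of whose
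splitting fields have degree divisible by $6$ \cite{Ti}.

For $\cA=M_5(k)$, on the other hand, the recent theorem of Belmans and Van den
Bergh that division algebras of degree $5$ are cyclic \cite{BV} says that every
form is a fibre of a $2$-step multiloop algebra.
\end{remark}

\section{Type $E_8$}
\label{sec:E8}

\textit{In this section $\fg$ is of type $E_8$, $G=\Aut(\fg)$, and $W$ is the Weyl
group.}

The \emph{index} of a torsor is the greatest common divisor of the degrees of the
finite extensions that split it. We use the following results of Tits \cite{Ti}
and Totaro \cite{To}. For a simply connected simple group of classical type, the
index of every torsor is a power of $2$. In types $E_6$ and $E_7$ it divides $12$.
The versal $G$-torsor has index $2^6\cdot3^2\cdot5$.

For a closed subgroup $H$ of $G$, let $i(H)$ be the least common multiple of the
indices of all $G$-torsors that reduce to $H$. If $H'\subset H$, then $i(H')$
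divides $i(H)$. If moreover $H'$ has finite index, then
\begin{equation}
\label{eq:transfer}
i(H)\ \text{ divides }\ [H:H']\,i(H').
\end{equation}
Indeed, an $H$-torsor $E$ reduces to $H'$ over the residue field of each point of
$E/H'$, and the degrees of these points add up to $[H:H']$.

\begin{lemma}
\label{lem:index}
Let $M\ne G$ be a connected reductive subgroup of rank $8$, with root system
$\Psi$. Let $f$ be the order of the fundamental group of $[M,M]$.
\begin{itemize}
\item[(i)] $f^2$ divides the discriminant of the root lattice of $\Psi$.
\item[(ii)] If $5\nmid f$, then $5\nmid i(M)$.
\item[(iii)] If $3\nmid f$, then $9\nmid i(M)$. If in addition all components of
$\Psi$ are classical, then $3\nmid i(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
The root lattice of $\Psi$ has index $f$ in its saturation in the $E_8$ lattice,
and the saturation is an integral lattice. This proves (i).

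Since $M/[M,M]$ is a split torus, every $M$-torsor reduces to $[M,M]$. The
obstruction to lifting it to the simply connected cover consists of Brauer classes
killed by $f$. If $p\nmid f$, it vanishes over an extension of degree prime to
$p$. The cover is a product of classical groups and at most one group of type
$E_6$ or $E_7$. This gives (ii) and (iii).
\end{proof}

We have $f=1$ when $M$ is a Levi subgroup. The centralizer of an element of prime
order $p$ is connected reductive of rank $8$, and for it $f$ divides $p$. (In the
notation of \cite[\S8.6]{K}, $f$ is the greatest common divisor of the labels
$a_j$ with $s_j\ne0$, and $\sum a_js_j=p$.)

\begin{lemma}
\label{lem:Weyl}
If $\Gamma$ is a solvable subgroup of $W$ of order $3^a5^b$ with $b\ge1$, then
$a\le1$.
\end{lemma}

\begin{proof}
Let $O_3$ and $O_5$ be the largest normal $3$-subgroup and $5$-subgroup of
$\Gamma$, and let $P$ be a Sylow $5$-subgroup. Since $W\subset\GL_8(\bbQ)$, the
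group $P$ is elementary abelian of order $5$ or $25$.

We claim that $P$ centralizes $O_3$. A nontrivial irreducible rational
representation of a $3$-group has dimension $2\cdot3^j$. So $O_3$ has at most four
nontrivial isotypic components in $\bbQ^8$, and $P$ stabilizes each of them. The
image $J$ of $O_3$ on one of them is isomorphic to an irreducible $3$-subgroup of
$\GL_2(\bbQ)$ or $\GL_6(\bbQ)$. Thus $J$ has cyclic centre, and $|J|\le81$ by
Minkowski's bound. Hence its Frattini quotient has order at most $27$. As
$|\GL_3(\mathbb F_3)|$ is prime to $5$, the group $P$ acts trivially on this
quotient, and therefore on $J$. This proves the claim.

The Fitting subgroup $O_3\times O_5$ of the solvable group $\Gamma$ contains its
own centralizer. So $P=O_5$ is normal. Now $P$ has at most two nontrivial isotypic
components in $\bbQ^8$, and it acts on each through a group of order $5$. A Sylow
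$3$-subgroup of $\Gamma$ stabilizes these components and acts trivially on these
groups of order $5$. So it centralizes $P$. But the centralizer in $W$ of an
element of order $5$ has order $1200$ or $600$ \cite{Ca}, and neither number is
divisible by $9$.
\end{proof}

\begin{theorem}
\label{thm:E8}
A $G$-torsor whose index is divisible by $45$ does not reduce to any closed
solvable subgroup of $G$. In particular, the versal form of $E_8$ is not a fibre
of any crystallographic iterated loop algebra based on $\fg$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:fibres} it suffices to prove the first statement. Suppose
that it fails. By (E1) there is a finite solvable subgroup $S$ with $45\mid i(S)$.
Let $H$ be a Hall $\{3,5\}$-subgroup of $S$, and let $P_3$ and $P_5$ be Sylow
subgroups of $H$. By \eqref{eq:transfer},
\begin{equation}
\label{eq:div}
45\mid i(H),\qquad 9\mid i(P_3),\qquad 5\mid i(P_5).
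\end{equation}

\textit{Step 1: $\fg^{P_3}=\fg^{P_5}=0$.} Otherwise one of the two groups has a
reductive centralizer of positive dimension. It then centralizes a nontrivial
torus, and so lies in a proper Levi subgroup. This contradicts \eqref{eq:div} and
Lemma \ref{lem:index}.

\textit{Step 2: $H$ normalizes a connected reductive subgroup $M\ne G$ of rank
$8$.} Let $B$ be a minimal normal subgroup of $H$. It is an elementary abelian
$p$-group, where $\{p,q\}=\{3,5\}$. Let $M$ be the identity component of its
centralizer. This is a reductive group normalized by $H$, with Lie algebra
$\fg^B$, and $M\ne G$ since $G$ has trivial centre. Let $r$ be its rank.

By \eqref{eq:div} and Lemma \ref{lem:index}, $P_q$ does not centralize an element
of order $p$. So it fixes no nontrivial element of $B$ and hence, as $p\ne q$, no
nontrivial character of $B$. It therefore permutes the nontrivial weight spaces of
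$B$ in $\fg$ in orbits of length divisible by $q$. This gives
\[
\dim\fg^B\equiv248\equiv8\pmod q .
\]

A finite nilpotent group of automorphisms of $M$ stabilizes a maximal torus
\cite{BM}. Apply this to $P_\ell$ for $\ell=3$ and $\ell=5$. By Step 1, $P_\ell$
fixes no nonzero character of the torus that it stabilizes. A rational
representation of a $5$-group without nonzero fixed vectors has dimension
divisible by $4$, so $r\in\{0,4,8\}$. Also $P_q$ fixes no root of $M$, so the
number of roots is divisible by $q$. Hence $r\equiv\dim\fg^B\equiv8\pmod q$. For
both values of $q$ this forces $r=8$.

\textit{Step 3: the contradiction.} Let $\Psi$ and $f$ be as in Lemma
\ref{lem:index}, and let $\Delta$ be a base of $\Psi$. The group $N_G(M)/M$ is
isomorphic to the stabilizer of $\Delta$ in $W$. So we may regard
$\Gamma=H/(H\cap M)$ as a subgroup of this stabilizer. By \eqref{eq:transfer} and
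\eqref{eq:div},
\begin{equation}
\label{eq:final}
45\ \text{ divides }\ |\Gamma|\,i(M).
\end{equation}

Suppose first that $5\nmid|\Gamma|$. Then $5\mid f$, so $25$ divides the
discriminant of $\Psi$, and $\Psi$ has type $A_4+A_4$. Thus $f=5$ and
$3\nmid i(M)$. Moreover $\Gamma$ embeds in the automorphism group of the Dynkin
diagram of $\Psi$, which has order $8$, so $\Gamma=1$. This contradicts
\eqref{eq:final}.

Suppose next that $\Gamma$ contains an element $w$ of order $5$. By Lemma
\ref{lem:Weyl} and \eqref{eq:final} we have $3\mid i(M)$. In particular $\Psi$ is
not empty. Then $w$ fixes the sum of the elements of $\Delta$, which is nonzero, so
its fixed space has dimension $4$. Hence $w$ lies in a parabolic subgroup of rank
$4$, necessarily of type $A_4$, and the roots fixed by $w$ form the orthogonal
system of type $A_4$.

A component of $\Psi$ that is moved by $w$ has five conjugates, so it has type
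$A_1$. A component that is stable under $w$ is fixed pointwise, since no connected
Dynkin diagram has an automorphism of order $5$. The stable components therefore
form a subsystem of $A_4$. So all components of $\Psi$ have type $A_j$ with
$j\le4$, and at most one has type $A_2$. Then $9$ does not divide the discriminant
of $\Psi$, and Lemma \ref{lem:index} gives $3\nmid i(M)$. This is again a
contradiction.
\end{proof}

\begin{corollary}
No Cartan subalgebra of the versal form of $E_8$ is split by a solvable extension.
\end{corollary}

\begin{proof}
A Cartan subalgebra gives a reduction to the preimage, in the normalizer of a
maximal torus, of the Galois group of its splitting field.
\end{proof}

At each single prime, iterated loop algebras of type $E_8$ do attain the largest
possible index.

\begin{corollary}
Let $\cL^{(p)}$ be the algebra based on $\fg$ constructed in Corollary
\ref{cor:pversal}. The index of its central closure is divisible by $64$ if $p=2$,
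by $9$ if $p=3$, and by $5$ if $p=5$.
\end{corollary}

\begin{proof}
Suppose that the central closure is split by an extension of degree $d$. Then
$\cL^{(p)}$ is split by a finite \'etale cover of degree $d$ of some nonempty open
subset of the spectrum of its centroid. So every fibre over this subset has index
dividing $d$. By the last statement of Theorem \ref{thm:fibres}, the versal form
becomes such a fibre over an extension of degree prime to $p$. This extension does
not change the $p$-part of the index $2^6\cdot3^2\cdot5$.
\end{proof}

\begin{remark}
\label{rem:Tits}
Ofek, Reichstein and Scavia \cite{ORS} have shown that, for a finite abelian
subgroup $A$ of $G$, the greatest common divisor of the numbers $[A:A\cap T]$,
taken over all maximal tori $T$, divides $60$. So every fibre of a multiloop
algebra of type $E_8$ has index dividing $60$, and the central closures of
$\cL^{(2)}$ and $\cL^{(3)}$ are not fibres of multiloop algebras.

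We do not know whether the versal form of $E_8$ is a fibre of an iterated loop
algebra that is not crystallographic. The untwisting extension of
\cite[Theorem 7.1]{ABP1} is a tower of Kummer extensions, so any such fibre is
split by a solvable extension. A positive answer would therefore settle Tits'
question.
\end{remark}

\end{document}
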